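\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title[Landau equation in a confining potential]{Gain of weight and nonlinear stability for the Landau equation in a general confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inhomogeneous Landau equation in the whole space with an external confining potential, for the Coulomb interaction and more generally for $\gamma\in[-3,0]$. We prove that the Maxwell--Boltzmann equilibrium is nonlinearly asymptotically stable for every smooth confining potential satisfying $\liminf x\cdot\nabla\Phi/\Phi>0$ at infinity. Previously such a result was available for the harmonic potential. The perturbations are only assumed to be small in a weighted $L^\infty$ space, and their tails may be much heavier than those of the equilibrium. The convergence is algebraic, with an exponent arbitrarily close to the optimal one for power potentials. The main tool is a time-dependent Lyapunov function with a mixed term, which provides damping in the region where collisions disappear.
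\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Let $F=F(t,x,v)\ge0$ be the density of a gas of particles with position $x\in\R^3$ and velocity $v\in\R^3$, held together by an external potential $\Phi=\Phi(x)$. We consider the Landau equation
\begin{equation}\label{eq:Landau}
\partial_tF+\TT F=Q(F,F),\qquad \TT:=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v .
\end{equation}
The collision operator acts on the velocity only and is given by
\begin{equation}\label{eq:Q}
Q(G,F):=\nabla_v\cdot\big(A[G]\nabla_vF-b[G]F\big)=A[G]:\nabla_v^2F+c[G]F,
\end{equation}
where
$$
a(z):=|z|^\gamma\big(|z|^2\Id-z\otimes z\big),\qquad A[G]:=a*G,\qquad b[G]:=\nabla_v\cdot A[G]=-2(|z|^\gamma z)*G,
$$
and $c[G]:=-\nabla_v\cdot b[G]$. Thus $c[G]=2(\gamma+3)|z|^\gamma*G$ if $\gamma>-3$, and $c[G]=8\pi G$ if $\gamma=-3$. Our assumptions are the following.
\begin{itemize}
\item The exponent $\gamma$ belongs to $[-3,0]$. The physical case is the Coulomb case $\gamma=-3$.
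\item The potential $\Phi\in C^\infty(\R^3)$ is nonnegative and, for some $k>0$,
\begin{equation}\label{eq:Phi}
\lim_{|x|\to\infty}\Phi(x)=+\infty,\qquad \liminf_{|x|\to\infty}\frac{x\cdot\nabla\Phi(x)}{\Phi(x)}\ge k .
\end{equation}
\end{itemize}
We assume no symmetry, no convexity, and no upper bound on $\Phi$ or its derivatives. Examples are $\la x\ra^k$ for any $k>0$, and nonnegative polynomials of degree $k$ whose leading part is positive away from the origin. We fix $\rho>0$ and set
$$
H:=\frac{|v|^2}2+\Phi(x),\qquad M:=\rho\,e^{-H},\qquad \alpha_k:=\frac2{k+2}\in(0,1).
$$
The Maxwellian $M$ is a stationary solution of \eqref{eq:Landau}. The perturbation $f:=F-M$ solves
\begin{equation}\label{eq:f}
(\partial_t+\TT)f=Q(F,f)+Q(f,M).
\end{equation}

The conservation laws of \eqref{eq:Landau} depend on $\Phi$. Let $\MM$ be the space of continuous functions
$$
m(t,x,v)=m_0(t,x)+m_1(t,x)\cdot v+m_2(t,x)|v|^2
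$$
which solve $(\partial_t+\TT)m=0$ on $\R\times\R^6$ in the sense of distributions, and let $\NN:=\{m(0,\cdot,\cdot):m\in\MM\}$. The space $\NN$ is finite-dimensional (Lemma~\ref{lem:cons}). It always contains $1$ and $H$. It also contains an angular momentum for each rotational symmetry of $\Phi$, and further elements if $\Phi$ has harmonic directions. We refer to \cite{CDHMMS} for a classification, which we shall not need. We consider initial data with the same conserved quantities as $M$:
\begin{equation}\label{eq:moments}
\int_{\R^6}(F_0-M)\,m\dd x\dd v=0\qquad\text{for all } m\in\NN .
\end{equation}

\subsection{Notations and function spaces}
We write $\la v\ra=(1+|v|^2)^{1/2}$, and $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, constants depend only on $\gamma$, $\Phi$, $\rho$ and the exponents fixed in the statement under consideration. We fix a smooth function $\chi$ on $\R$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Pointwise inequalities are understood almost everywhere in $(x,v)$. For $g=g(x,v)$ we set
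$$
|g|_*(x):=\|\la v\ra^{10}g(x,\cdot)\|_{L^\infty_v},\qquad \|g\|_*:=\|(1+H)^5g\|_{L^\infty_{x,v}},
$$
so that $|g|_*\lesssim\|g\|_*$.

For an interval $I$, let $\XX(I)$ be the space of locally bounded functions $u$ on $I\times\R^6$ such that $u\in C(I;L^2_\loc)$ and $\nabla_vu\in L^2_\loc(I\times\R^6)$. A \emph{solution} of \eqref{eq:Landau} on $[0,T]$ is a nonnegative $F\in\XX([0,T])$ with $\sup_{t\le T}\|F(t)\|_*<\infty$ which satisfies the equation in the sense of distributions, with $Q$ in divergence form. A global solution is a solution on every interval $[0,T]$.

\subsection{Cauchy theory and convergence to equilibrium}
We fix $\theta_0\in(\alpha_k,1)$, which measures the tail of the initial perturbation, and three numbers $\alpha$, $N$, $\theta$ such that
\begin{equation}\label{eq:param}
\alpha>\alpha_k,\qquad N>1,\qquad N\alpha<\theta<\theta_0 .
\end{equation}
Every $N$ with $1<N<\theta_0(k+2)/2$ can be obtained in this way. We define
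\begin{equation}\label{eq:w}
w(t,H):=e^{-\theta H}\big(1+te^{-\alpha H}\big)^{-N}\le(1+t)^{-N}e^{-(\theta-N\alpha)H}.
\end{equation}

\begin{theo}\label{main}
There exist $\eps_0>0$ and $C>0$ with the following property. Let $F_0\ge0$ satisfy \eqref{eq:moments} and
$$
\eps:=\|e^{\theta_0H}(F_0-M)\|_{L^\infty_{x,v}}\le\eps_0 .
$$
\begin{enumerate}
\item[(i)] Every solution $F$ of \eqref{eq:Landau} with datum $F_0$ satisfies, on its whole interval of existence,
\begin{equation}\label{eq:main}
|F(t)-M|\le C\eps\,w(t,H).
\end{equation}
In particular $\|F(t)-M\|_{L^1\cap L^\infty}\lesssim\eps\,(1+t)^{-N}$.
\item[(ii)] If $F_0$ is bounded from below by a positive constant on each compact set, there exists a global solution with datum $F_0$. It is continuous and positive for $t>0$.
\end{enumerate}
\end{theo}

The exponent $\theta_0(k+2)/2$ cannot be improved.

\begin{theo}\label{sharp}
Assume that $\Phi(x)=|x|^k$ for $|x|\ge1$, and let $N'>\theta_0(k+2)/2$. There are data $F_0$ as in Theorem~\ref{main}~(ii), with $\eps$ arbitrarily small, for which every global solution satisfies $\|F(t)-M\|_{L^1}\ge t^{-N'}$ for all large $t$.
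\end{theo}

Let us compare these statements with earlier work. On the torus and without force, the stability of Maxwellians for the Landau equation is due to Guo \cite{Guo}. It was extended to larger spaces by Carrapatoso, Tristani and Wu \cite{CTW} and by Carrapatoso and Mischler \cite{CM}, and an $L^\infty$ theory was developed by Kim, Guo and Hwang \cite{KGH}. For the Boltzmann equation, Kim \cite{Kim} treated large potentials on the torus. In all these works the density of the equilibrium is bounded from below.

With a confining potential this is no longer true. The linearized collision operator carries the factor $e^{-\Phi(x)}$, so collisions vanish at spatial infinity. The hypocoercivity results of Duan and Li \cite{DuanLi} and of Carrapatoso, Dolbeault, H\'erau, Mischler, Mouhot and Schmeiser \cite{CDHMMS} concern linear models in which this factor is absent. For the linearized Boltzmann equation with an unbounded potential, see Tabata \cite{Tab} and, for radial anharmonic potentials, the recent work of He, Ji and Li \cite{HJL}. Bosi and C\'aceres \cite{BC} studied the long-time behaviour of the BGK model with confinement.

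The closest result is that of Cao, He and Ji \cite{CHJ}. They prove nonlinear stability for the Landau equation with the \emph{harmonic} potential, for the whole family of time-periodic Maxwellians which exist in that case. To our knowledge, Theorem~\ref{main} is the first nonlinear stability result for the Landau equation in an anharmonic confining potential. It also requires no derivative of the data. Since $\theta_0<1$, the perturbation may be exponentially larger than $M$ at infinity, and for $k>2$ it need not belong to $L^2(M^{-1}\dd x\dd v)$.

We do not prove uniqueness, which is why (i) is stated for all solutions. We do not treat hard potentials $\gamma>0$, nor rotating or time-periodic reference states. The constant $\eps_0$ comes from a compactness argument and is not explicit.

\subsection{Strategy of the proof}
Our proof has points in common with the approach of H\'erau, Tonon and Tristani \cite{HTT} to the non-cutoff Boltzmann equation, which builds on \cite{Her,GMM}. They work in a space larger than the one prescribed by the equilibrium, and isolate a part of the linearized operator which has a positivity structure. For that part they construct a time-dependent Lyapunov functional containing a mixed term. The Poisson bracket of this term with the transport supplies the coercivity that collisions do not give, and the positivity of the Wick quantization reduces everything to pointwise inequalities. The resulting regularization estimate links the large space to the small one.

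In \cite{HTT} the missing coercivity is at high spatial frequencies. Here it is at large $|x|$, and we need to gain a weight instead of a derivative. We isolate the operator $\partial_t+\TT-Q(F,\cdot)$, whose maximum principle plays a role similar to that of the Wick positivity. Our Lyapunov function is, up to a small time-dependent change of the exponent $\theta$,
\begin{equation}\label{eq:idea}
e^{-\theta H}\,\big(1+te^{-\alpha H}\big)^{-N}\,\big(1-e^{-\alpha H}\,x\cdot v\big).
\end{equation}
Where $\Phi\le\alpha H$, particles are fast and collisions damp them at a rate comparable to $e^{-\Phi}\ge e^{-\alpha H}$, up to powers of $H$. Elsewhere the bracket $\TT(-x\cdot v)=x\cdot\nabla\Phi-|v|^2$ is positive, and the mixed term takes over. Damping at the rate $e^{-\alpha H}$ turns the tail of the data into an integrable decay in time. This integrability lets us absorb the quadratic term, although at infinity it is much larger than the linear collision term.

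Several ideas are borrowed. Correctors of the form $x\cdot v$ are classical for Langevin dynamics \cite{Wu,MSH}, and Lyapunov functions adapted to a dissipation that degenerates at high energy appear in \cite{HM}. Pointwise barriers were used for the Landau equation in \cite{CSS,HST}, and near a Maxwellian for the Boltzmann equation in \cite{SS}. The final compactness argument is in the spirit of \cite{Guo} and of the blow-up method \cite{Sim}.

\subsection{Gain of weight}
For a solution on $[0,T]$, we measure the decay of $f=F-M$ in the weak norm by
$$
Y(T):=\sup_{0\le t\le T}(1+t)^N\|f(t)\|_* .
$$
The next theorem says that this polynomially weighted quantity controls an exponentially weighted one, uniformly in time.

\begin{theo}\label{gain}
There exist $\delta_0>0$ and $C>0$ such that every solution on $[0,T]$ with $Y(T)\le\delta_0$ and $|f(0)|\le\eps e^{-\theta_0H}$ satisfies
$$
|f(t)|\le C\big(\eps+Y(T)\big)\,w(t,H),\qquad 0\le t\le T .
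$$
\end{theo}

\subsection{Rigidity of the linearized equation}
The linearized equation is
\begin{equation}\label{eq:lin}
(\partial_t+\TT)g=Q(M,g)+Q(g,M).
\end{equation}
In place of a spectral gap, we use the following Liouville theorem.

\begin{theo}\label{liouville}
Let $g\in\XX((-\infty,0])$ solve \eqref{eq:lin} and satisfy $|g|\le Ce^{-pH}$ for some $C,p>0$. If $\int g(t)\,m\dd x\dd v=0$ for all $m\in\NN$ and $t\le0$, then $g=0$.
\end{theo}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects basic properties of the collision operator. In Section~\ref{sec:gain} we construct the Lyapunov function and prove Theorem~\ref{gain}. Theorem~\ref{liouville} is proved in Section~\ref{sec:lin}, and Theorems~\ref{main} and~\ref{sharp} in Section~\ref{sec:nonlin}. Local solutions are constructed in Appendix~\ref{app}.

\section{Preliminaries on the Landau collision operator}\label{sec:prelim}

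We first record two consequences of \eqref{eq:Phi}. If $0<k'<k$, then $x\cdot\nabla\Phi\ge k'\Phi$ and $\Phi\ge1$ outside a ball. Integrating along rays, we obtain
\begin{equation}\label{eq:virial}
x\cdot\nabla\Phi\ge k'\Phi-C,\qquad |x|\lesssim(1+H)^{1/k'}\qquad\text{on }\R^6 .
\end{equation}
In particular the sets $\{H\le R\}$ are compact, and $e^{-pH}$ times any polynomial in $(x,v,H)$ is integrable when $p>0$.

\subsection{Bounds on the coefficients}
Let $\mu(v):=e^{-|v|^2/2}$. We use two classical facts \cite{DL,Guo}. The first is that
\begin{equation}\label{eq:Amu}
A[\mu]\gtrsim\la v\ra^\gamma\,\Id,\qquad 0\le c[\mu]\lesssim\la v\ra^\gamma .
\end{equation}
The second is that a function $h\in H^1_\loc(\R^3)$ satisfying $a(v-v_*)(\nabla h(v)-\nabla h(v_*))=0$ for almost all $(v,v_*)$ is a linear combination of $1$, $v_1$, $v_2$, $v_3$ and $|v|^2$.

\begin{lem}\label{lem:coef}
For every $G$ we have
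\begin{equation}\label{eq:coef}
|A[G]|+|A[G]v|+|A[G]v\cdot v|+|b[G]|\lesssim\la v\ra^2|G|_*,\qquad |c[G]|\lesssim|G|_* .
\end{equation}
Let $\psi=\psi(H)>0$ be smooth, with $|\psi'|+|\psi''|\lesssim\psi$. Then
\begin{equation}\label{eq:Qpsi}
|Q(G,\psi)|\lesssim\la v\ra^2|G|_*\,\psi,\qquad |Q(G,\psi\,x\cdot v)|\lesssim|x|\la v\ra^3|G|_*\,\psi,
\end{equation}
and
\begin{equation}\label{eq:QMpsi}
Q(M,\psi)=\rho e^{-\Phi}\Big((\psi''+\psi')\,A[\mu]v\cdot v+(\psi'+\psi)\,c[\mu]\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $a(z)z=0$, we have $a(v-v_*)v=a(v-v_*)v_*$. Moreover $\int|v-v_*|^r\la v_*\ra^{-8}\dd v_*\lesssim\la v\ra^r$ for $-3<r\le2$. This gives \eqref{eq:coef}. The bounds \eqref{eq:Qpsi} follow from
\begin{align*}
Q(G,\psi)&=\psi''A[G]v\cdot v+\psi'\tr A[G]+c[G]\psi,\\
Q(G,\psi\,x\cdot v)&=(x\cdot v)\,Q(G,\psi)+2\psi'A[G]v\cdot x .
\end{align*}
Finally, $Q(\mu,\mu)=0$ reads $\tr A[\mu]=A[\mu]v\cdot v+c[\mu]$, which yields \eqref{eq:QMpsi}.
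\end{proof}

In particular, taking $\psi=M$,
\begin{equation}\label{eq:source}
|Q(g,M)|\lesssim|g|_*\,\la v\ra^2e^{-H}.
\end{equation}

\subsection{Comparison principle and local regularity}
Suppose that $u\in\XX(I)$ satisfies $(\partial_t+\TT)u=\nabla_v\cdot J+S$ with $J,S\in L^2_\loc$. For $\zeta\in C_c^\infty(\R^6)$ we then have
\begin{equation}\label{eq:chain}
\frac12\frac{\mathrm d}{\mathrm dt}\int u^2\zeta=\frac12\int u^2\,\TT\zeta-\int J\cdot\nabla_v(u\zeta)+\int Su\zeta,
\end{equation}
and the same identity holds with $u$ replaced by $u_+$. To see this, one moves $\nabla\Phi\cdot\nabla_vu\in L^2_\loc$ into the source and mollifies in $(t,x)$, an operation which commutes with $\partial_t+v\cdot\nabla_x$.

\begin{lem}\label{lem:comp}
Let $I=[t_0,t_1]$, let $G\ge0$ satisfy $\sup_I\|G\|_*<\infty$, and let $R\in\R$. Let $u\in\XX(I)$ be such that $S:=(\partial_t+\TT)u-Q(G,u)$ is locally bounded. Assume that
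\begin{itemize}
\item $S\le0$ and $u(t_0)\le0$ on $\{H>R\}$;
\item $u\le0$ on $I\times\{R<H<R+1\}$;
\item $u_+\to0$ as $H\to\infty$, uniformly on $I$.
\end{itemize}
Then $u\le0$ on $I\times\{H>R\}$.
\end{lem}

The choice $R=-2$ gives the comparison principle in the whole space.

\begin{proof}
Let $C\ge\sup c[G]$ and $\eta>0$. The function $u^\eta:=u-\eta e^{C(t-t_0)}$ satisfies the same assumptions. On $\{H>R\}$, its positive part vanishes outside a set $\{R+1\le H\le R'\}$. Apply \eqref{eq:chain} to $u^\eta_+$, with $\zeta\ge0$ supported in $\{H>R\}$ and equal to $1$ near this set. Since $A[G]\ge0$ and $\nabla_v\cdot b[G]=-c[G]$, we get
$$
\frac{\mathrm d}{\mathrm dt}\int(u^\eta_+)^2\zeta\le\int c[G]\,(u_+^\eta)^2\zeta\le C\int(u^\eta_+)^2\zeta .
$$
Hence $u^\eta\le0$ on $\{H>R\}$, and we let $\eta\to0$.
\end{proof}

The H\"older bound in the next lemma is the theorem of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}, with $\nabla\Phi$ included in the drift. The bound on the gradient follows from \eqref{eq:chain}.

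\begin{lem}[\cite{GIMV}]\label{lem:holder}
Let $U'\Subset U$ be bounded open subsets of $\R^6$, let $t_0<t_1<t_2$ and $\lambda>0$. Let $u\in\XX((t_0,t_2])$ solve
$$
(\partial_t+\TT)u=\nabla_v\cdot(A\nabla_vu)+E\cdot\nabla_vu+S\qquad\text{in }(t_0,t_2]\times U,
$$
where the coefficients are measurable, $A$ is symmetric, $\lambda\Id\le A\le\lambda^{-1}\Id$, and $|E|+|S|+|u|\le\lambda^{-1}$. Then, on $[t_1,t_2]\times U'$, a H\"older norm of $u$ and the $L^2$ norm of $\nabla_vu$ are bounded. The exponent and the bounds depend only on $\lambda$, $\Phi$, $U$, $U'$ and the $t_i$.
\end{lem}

We shall apply it through the identity $Q(G,u)=\nabla_v\cdot(A[G]\nabla_vu)-b[G]\cdot\nabla_vu+c[G]u$.

\subsection{Conservation laws}
Integrating by parts, for a test function $\varphi$,
\begin{equation}\label{eq:weak}
\int Q(G,u)\varphi\dd v=\int u\,\big(A[G]:\nabla_v^2\varphi+2b[G]\cdot\nabla_v\varphi\big)\dd v .
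\end{equation}

\begin{lem}\label{lem:cons}
Every $m\in\MM$ is smooth. It is a linear combination of $H$ and of polynomials of degree at most $2$ in $(x,v)$, with coefficients continuous in $t$, and $m(t)\in\NN$ for all $t$.

Let $F$ be a solution on $[0,T]$ such that $F\le Ce^{-pH}$ for some $C,p>0$. If $F(0)$ satisfies \eqref{eq:moments}, so does $F(t)$ for all $t\le T$.
\end{lem}

\begin{proof}
Identifying the terms of degree $3$, $2$ and $1$ in $v$ in the equation for $m$, we find
$$
\nabla_xm_2=0,\qquad \nabla_x^{\rm sym}m_1=-\partial_tm_2\,\Id,\qquad \nabla_xm_0=2m_2\nabla\Phi-\partial_tm_1 .
$$
The second derivatives of $m_1$ in $x$ are linear combinations of first derivatives of $\nabla^{\rm sym}_xm_1$, so they vanish. Thus $m_1$ is affine in $x$, and $m_0-2m_2\Phi$ is a polynomial of degree at most $2$ in $x$. This gives the stated form. The function $m$ is constant along the Hamiltonian flow, which is smooth and complete, so $m$ is smooth. The space $\MM$ is invariant under translations in time, so $m(t)\in\NN$.

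Now test \eqref{eq:Landau} against $\chi(H/R)\,m$, which is annihilated by $\partial_t+\TT$, and let $R\to\infty$. By \eqref{eq:weak}, \eqref{eq:coef} and dominated convergence, with $z=v-v_*$ and $F_*=F(t,x,v_*)$,
$$
\frac{\mathrm d}{\mathrm dt}\int Fm=4\iiint FF_*\,|z|^\gamma\big(m_2|z|^2-z\cdot(m_1+2m_2v)\big)\dd v_*\dd v\dd x .
$$
The right-hand side vanishes after symmetrization in $(v,v_*)$. The same holds for the solution $M$. Hence $\int f(t)m(t)=\int f(0)m(0)=0$. By translation invariance, every element of $\NN$ is of the form $m(t)$ with $m\in\MM$.
\end{proof}

\section{Gain of weight}\label{sec:gain}

\subsection{The Lyapunov function}
Set $\PP:=\partial_t+\TT-Q(M,\cdot)$. In this subsection we fix $\alpha\in(\alpha_k,1)$, $p\in(0,1)$, $n\ge0$ and $\Lambda_\infty\ge0$ such that
$$
p_-:=p-\Lambda_\infty-n\alpha>0 .
$$
Given a nondecreasing $C^1$ function $\Lambda:[0,\infty)\to[0,\Lambda_\infty]$, we define
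\begin{equation}\label{eq:W}
\phi(t,H):=e^{-(p-\Lambda(t))H}\big(1+te^{-\alpha H}\big)^{-n},\qquad W:=\phi\,\big(1-e^{-\alpha H}x\cdot v\big).
\end{equation}

\begin{lem}\label{lem:lyap}
There exist $R\ge1$ and $C_0>0$ such that, for $t\ge0$ and $H\ge R$, we have $\frac12\phi\le W\le2\phi$,
\begin{equation}\label{eq:lyap}
\PP W\ge\Big(\Lambda'(t)H+e^{-\alpha H}+H^{-1}e^{-\Phi}\Big)W,
\end{equation}
and $|Q(g,W)|\le C_0\|g\|_*\,HW$ for every $g$.
\end{lem}

\begin{proof}
We assume $H\ge1$, and $q$ denotes a fixed large exponent. By \eqref{eq:virial}, $e^{-\alpha H}x\cdot v\to0$ as $H\to\infty$. This gives the comparison between $W$ and $\phi$.

\smallskip
\noindent\emph{Step 1: the collision terms.}
Let $\tau:=te^{-\alpha H}$ and $\ell:=-\partial_H\log\phi$. Then
$$
\ell=p-\Lambda-\frac{n\alpha\tau}{1+\tau}\in[p_-,p]\subset(0,1),\qquad \partial_H^2\log\phi=-\frac{n\alpha^2\tau}{(1+\tau)^2}\in[-n,0].
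$$
Lemma~\ref{lem:coef} therefore applies to $\phi$ and to $\phi e^{-\alpha H}$, uniformly in $t$. With \eqref{eq:virial}, it gives
\begin{equation}\label{eq:twobounds}
|Q(g,\phi)|\lesssim|g|_*H\phi,\qquad |Q(g,\phi e^{-\alpha H}x\cdot v)|\lesssim|g|_*H^qe^{-\alpha H}\phi .
\end{equation}
This proves the bound on $Q(g,W)$. Moreover $\partial_H^2\phi+\partial_H\phi\le-\ell(1-\ell)\phi$. By \eqref{eq:QMpsi} and \eqref{eq:Amu}, there is $c_0>0$ such that
$$
-Q(M,\phi)\ge e^{-\Phi}\la v\ra^\gamma\big(c_0|v|^2-C\big)\phi .
$$
For the mixed term we use \eqref{eq:twobounds} with $|M|_*\lesssim e^{-\Phi}$.

\smallskip
\noindent\emph{Step 2: the transport terms.}
Choose $\alpha'\in(\alpha_k,\alpha)$, and then $k'\in(0,k)$ with $(k'+2)\alpha'>2$. Since $\TT H=0$ and $|v|^2=2(H-\Phi)$,
$$
\TT W=\phi\,e^{-\alpha H}\big(x\cdot\nabla\Phi-|v|^2\big)\ge\phi\,e^{-\alpha H}\big((k'+2)\Phi-2H-C\big).
$$
For large $H$ we also have $\partial_tW\ge\Lambda'HW-2ne^{-\alpha H}\phi$. Altogether, $\PP W\ge\Lambda'HW+(J_1+J_2)\phi$, where
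$$
J_1:=e^{-\alpha H}\big((k'+2)\Phi-2H-C\big),\qquad J_2:=e^{-\Phi}\Big(\la v\ra^\gamma(c_0|v|^2-C)-CH^qe^{-\alpha H}\Big).
$$

\smallskip
\noindent\emph{Step 3: conclusion.}
There is $c_1>0$ such that, for $H$ large,
\begin{align*}
&J_1\ge-3He^{-\alpha H}, && J_1\ge c_1He^{-\alpha H}\quad\text{if }\Phi\ge\alpha'H,\\
&J_2\ge-Ce^{-\Phi}, && J_2\ge c_1H^{-1/2}e^{-\Phi}\quad\text{if }\Phi\le\alpha H .
\end{align*}
For the last bound, note that $2(1-\alpha)H\le|v|^2\le2H$ in that region and that $\gamma+2\ge-1$. We distinguish three cases.
\begin{itemize}
\item If $\Phi\le\alpha'H$, then $e^{-\alpha H}\le e^{-(\alpha-\alpha')H}e^{-\Phi}$, so $He^{-\alpha H}$ is negligible compared with $H^{-1/2}e^{-\Phi}$.
\item If $\alpha'H\le\Phi\le\alpha H$, both positive lower bounds hold.
\item If $\Phi\ge\alpha H$, then $e^{-\Phi}$ is negligible compared with $He^{-\alpha H}$.
\end{itemize}
In each case $J_1+J_2\ge2(e^{-\alpha H}+H^{-1}e^{-\Phi})$ for $H$ large. Since $W\le2\phi$, this proves \eqref{eq:lyap}.
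\end{proof}

\subsection{Proof of Theorem~\ref{gain}}
We apply Lemma~\ref{lem:lyap} with
$$
p=\theta_0,\qquad n=N,\qquad \Lambda(t)=(\theta_0-\theta)\big(1-(1+t)^{1-N}\big).
$$
This is allowed, since $N>1$ and $p_-=\theta-N\alpha>0$. We have $\Lambda'=\lambda(1+t)^{-N}$ with $\lambda:=(\theta_0-\theta)(N-1)$, and
\begin{equation}\label{eq:phiw}
e^{-\theta_0H}\big(1+te^{-\alpha H}\big)^{-N}\le\phi\le w .
\end{equation}
Let $\delta_0:=\lambda/(2C_0)$ and $Y:=Y(T)\le\delta_0$. Then $|Q(f,W)|\le\frac12\Lambda'HW$ on $\{H\ge R\}$, so that there
\begin{equation}\label{eq:super}
(\partial_t+\TT)W-Q(F,W)\ge\Big(\frac\lambda2(1+t)^{-N}+e^{-\alpha H}\Big)W .
\end{equation}
Since $N\ge1$, we have $(1+te^{-\alpha H})^N\lesssim1+(1+t)^Ne^{-\alpha H}$. Together with \eqref{eq:source}, \eqref{eq:phiw} and $\theta_0<1$, this gives on $\{H\ge R\}$
\begin{equation}\label{eq:src}
|Q(f,M)|\lesssim Y(1+t)^{-N}e^{-\theta_0H}\lesssim Y\big((1+t)^{-N}+e^{-\alpha H}\big)W .
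\end{equation}
On $\{H\le R+1\}$ we have $|f|\le Y(1+t)^{-N}\lesssim Y\phi$, and at time $0$ we have $|f|\le\eps\phi$.

Let $K:=C(\eps+Y)$ with $C$ large. By \eqref{eq:f}, \eqref{eq:super} and \eqref{eq:src}, the functions $\pm f-KW$ satisfy the assumptions of Lemma~\ref{lem:comp} with $G=F$. The condition at infinity holds because $\|f\|_*$ is bounded. Hence $|f|\le KW\le2Kw$ on $\{H>R\}$. On $\{H\le R\}$ the bound has already been obtained. \qed

\subsection{An estimate on bounded time intervals}

\begin{lem}\label{lem:short}
Let $p\in(0,1)$. There exist $c_p,C_p>0$ with the following property. If $F$ is a solution on $[0,T]$ with $|f(0)|\le\eta e^{-pH}$ and $\sup_{t\le T}\|f(t)\|_*\le K$, then
$$
\|f(t)\|_*\le C_p\,e^{C_pt}\,\eta\qquad\text{for }0\le t\le\min(T,c_p/K).
$$
\end{lem}

\begin{proof}
Let $\psi=e^{-\ell H}$ with $\ell\in[p/2,p]$. By Lemma~\ref{lem:coef} and \eqref{eq:source}, there is $C_1$ such that
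$$
Q(M,\psi)\le C_1\psi,\qquad |Q(f,\psi)|\le C_1K(1+H)\psi,\qquad |Q(f,M)|\le C_1\|f\|_*\,\psi .
$$
Define $\beta$ by $\beta'=C_1\beta+C_1\|f(t)\|_*$ and $\beta(0)=\eta$, and set $Z:=\beta(t)\,e^{-pH+C_1Kt(1+H)}$. As long as $C_1Kt\le p/2$, we have
$$
(\partial_t+\TT)Z-Q(F,Z)\ge|Q(f,M)| .
$$
Lemma~\ref{lem:comp} gives $|f|\le Z\le2\beta e^{-pH/2}$. Thus $\|f(t)\|_*\lesssim\beta(t)$ and $\beta'\lesssim\beta$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Rigidity of the linearized equation}\label{sec:lin}

Throughout this section we fix some $\alpha\in(\alpha_k,1)$. Solutions of \eqref{eq:lin} bounded by a multiple of $e^{-pH}$ are continuous, by Lemma~\ref{lem:holder} and \eqref{eq:Amu}.

\subsection{Return to the space prescribed by the equilibrium}

\begin{lem}\label{lem:improve}
Let $g\in\XX((-\infty,0])$ solve \eqref{eq:lin} with $|g|\le Ce^{-pH}$ for some $p>0$. Then $|g|\le C_{p'}e^{-p'H}$ for every $p'<1$.
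\end{lem}

\begin{proof}
We may assume $p<1$. It suffices to prove the bound for $p'\in(p,1)$ such that $1-p'>\alpha(1-p)$, because $\alpha<1$ and the argument can be iterated. In this proof, constants may depend on $g$.

Let $W_1$ be the function \eqref{eq:W} with parameters $(p',n=0,\Lambda=0)$. Let $W_2$ be the one with parameters $(p,n=p/(2\alpha),\Lambda=0)$. Take $R$ so large that Lemma~\ref{lem:lyap} applies to both. For $H\ge1$,
$$
e^{-\alpha H}+H^{-1}e^{-\Phi}\ge H^{-1}e^{-(1-p)\alpha H}e^{-p\Phi}.
$$
On the other hand $|g|_*\lesssim e^{-p\Phi}$, so \eqref{eq:source} gives $|Q(g,M)|\lesssim\la v\ra^2e^{-H}e^{-p\Phi}$. Since $p'+(1-p)\alpha<1$, we can choose $K_1$ such that
$$
K_1\PP W_1\ge|Q(g,M)|\quad\text{on }\{H\ge R\},\qquad K_1W_1\ge|g|\quad\text{on }\{R\le H\le R+1\}.
$$
We also choose $K_2$ such that $K_2W_2(0)\ge|g(t)|$ on $\{H\ge R\}$ for all $t\le0$. Since $\PP W_2\ge0$ on this set, Lemma~\ref{lem:comp} with $G=M$ on $[-S,0]$ yields
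$$
|g(t)|\le K_1W_1+K_2W_2(t+S)\qquad\text{on }\{H>R\}.
$$
As $S\to\infty$, the last term tends to $0$ pointwise. The region $\{H\le R\}$ is compact, so the lemma follows.
\end{proof}

\subsection{The energy identity}
We write $h_*=h(t,x,v_*)$ and $M_*=M(x,v_*)$.

\begin{lem}\label{lem:energy}
Let $g\in\XX([t_0,t_1])$ solve \eqref{eq:lin} with $|g|\le Ce^{-3H/4}$, and let $h:=g/M$. Then
\begin{equation}\label{eq:energy}
\int Mh(t_1)^2+\int_{t_0}^{t_1}D(t)\dd t=\int Mh(t_0)^2,
\end{equation}
where
$$
D:=\iiint MM_*\;a(v-v_*)\big(\nabla_vh-(\nabla_vh)_*\big)\cdot\big(\nabla_vh-(\nabla_vh)_*\big)\dd v_*\dd v\dd x .
$$
\end{lem}

\begin{proof}
Write $A:=A[M]$. From $a(z)z=0$ we get $b[M]=-Av$ and $A[g]v=a*(vg)$. Therefore \eqref{eq:lin} reads
\begin{equation}\label{eq:h}
(\partial_t+\TT)g=\nabla_v\cdot\big(M(A\nabla_vh-B)\big),\qquad B:=A[g]v+b[g].
\end{equation}
By \eqref{eq:coef} and \eqref{eq:Amu}, we have $|B|\lesssim\la v\ra^2e^{-3\Phi/4}$ and $A^{-1}\lesssim e^\Phi\la v\ra^3\Id$. Also $Mh^2\lesssim e^{-H/2}$. Hence the integrals
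$$
\int M\,A^{-1}B\cdot B,\qquad \int Mh^2\,(1+Av\cdot v)
$$
are bounded in time. Apply \eqref{eq:chain} to $g$ with $\zeta=\chi_R^2/M$, where $\chi_R:=\chi(H/R)$. Since $\TT\zeta=0$,
$$
\frac12\frac{\mathrm d}{\mathrm dt}\int\chi_R^2Mh^2=-\int\chi_R^2M(A\nabla_vh-B)\cdot\nabla_vh-\frac2R\int\chi_R\,\chi'(H/R)\,Mh\,(A\nabla_vh-B)\cdot v .
$$
By Young's inequality, $\int_{t_0}^{t_1}\!\int\chi_R^2MA\nabla_vh\cdot\nabla_vh$ is bounded uniformly in $R\ge1$. The time integral of the last term is then $O(1/R)$, and we may let $R\to\infty$.

For almost every $(t,x)$ we now know that $\int\mu\la v\ra^\gamma|\nabla_vh|^2\dd v<\infty$. Since $M\nabla_vh=\nabla_vg+vg$, it follows that $B=a*(M\nabla_vh)$. The triple integral defining $\int MB\cdot\nabla_vh$ converges absolutely, by the Cauchy--Schwarz inequality for the form $a(v-v_*)$. Symmetrizing in $(v,v_*)$ gives $2\int M(A\nabla_vh-B)\cdot\nabla_vh=D$.
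\end{proof}

\subsection{End of the proof of Theorem~\ref{liouville}}
By Lemma~\ref{lem:improve}, $|g|\le Ce^{-3H/4}$. By Lemma~\ref{lem:energy}, the bounded function $t\mapsto\int g(t)^2/M$ is nonincreasing. Let $L$ be its limit at $-\infty$. It suffices to show that $L=0$.

By Lemma~\ref{lem:holder}, a subsequence of the translates $g(\cdot-j)$, $j\to\infty$, converges locally uniformly to a continuous solution $\bar g\in\XX(\R)$ of \eqref{eq:lin}. It satisfies the same bound as $g$. By dominated convergence, $\bar g(t)$ is orthogonal to $\NN$ and $\int\bar g(t)^2/M=L$ for every $t$.

The dissipation of $\bar h:=\bar g/M$ therefore vanishes, by \eqref{eq:energy}. Thus $\bar h(t,x,\cdot)$ is a combination of $1$, $v$ and $|v|^2$, for almost every $(t,x)$ and then for every $(t,x)$ by continuity. The flux in \eqref{eq:h} is then zero, so $(\partial_t+\TT)\bar h=0$. This means that $\bar h\in\MM$. We conclude that $L=\int\bar g(0)\,\bar h(0)=0$. \qed

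\section{Cauchy theory for the Landau equation}\label{sec:nonlin}

We return to the parameters \eqref{eq:param}, and set $p:=\theta-N\alpha\in(0,1)$.

\subsection{A priori estimates}

\begin{prop}\label{prop:apriori}
There exist $\delta_1>0$ and $C_2\ge1$ with the following property. Let $F$ be a solution on $[0,T]$ whose datum satisfies \eqref{eq:moments} and $|f(0)|\le\eps e^{-\theta_0H}$. If $Y(T)\le\delta_1$, then $|f|\le C_2\eps w$ on $[0,T]$.
\end{prop}

\begin{proof}
By Theorem~\ref{gain}, it suffices to find $\delta_1\le\delta_0$ and $C$ such that $Y(T)\le\delta_1$ implies $Y(T)\le C\eps$. Suppose that this fails. Then there are solutions $F_j=M+f_j$ on $[0,T_j]$, with associated quantities $\eps_j$ and $Y_j>0$, such that
$$
Y_j\to0,\qquad \eps_j/Y_j\to0 .
$$
Choose $t_j\in[0,T_j]$ with $(1+t_j)^N\|f_j(t_j)\|_*\ge Y_j/2$.

\smallskip
\noindent\emph{Step 1: $t_j\to\infty$.}
If a subsequence of $(t_j)$ were bounded, Lemma~\ref{lem:short} with $K=Y_j$ would apply up to time $t_j$ for large $j$. It would give $Y_j\le C\eps_j$ along this subsequence, which is impossible.

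\smallskip
\noindent\emph{Step 2: passage to the limit.}
Define
$$
g_j(t):=\frac{(1+t_j)^N}{Y_j}\,f_j(t_j+t),\qquad -t_j\le t\le0 .
$$
Then $\|g_j(0)\|_*\ge1/2$. By Theorem~\ref{gain} and \eqref{eq:w}, for large $j$,
\begin{equation}\label{eq:gj}
|g_j(t)|\le C\Big(\frac{1+t_j}{1+t_j+t}\Big)^Ne^{-pH}.
\end{equation}
In particular Lemma~\ref{lem:cons} applies to $F_j$, and $g_j(t)$ is orthogonal to $\NN$. Moreover
$$
(\partial_t+\TT)g_j=Q(G_j,g_j)+Q(g_j,M),\qquad G_j(t):=F_j(t_j+t),
$$
and $\|G_j(t)-M\|_*\le Y_j$. By \eqref{eq:coef}, the coefficients $A[G_j]$, $b[G_j]$ and $c[G_j]$ converge locally uniformly to those of $M$. On each compact set, $A[G_j]$ is therefore uniformly elliptic for large $j$.

Lemma~\ref{lem:holder} provides a subsequence along which $g_j\to g$ uniformly on compact subsets of $(-\infty,0]\times\R^6$, and $\nabla_vg_j\to\nabla_vg$ weakly in $L^2_\loc$. By \eqref{eq:gj} and dominated convergence, $g$ solves \eqref{eq:lin}, satisfies $|g|\le Ce^{-pH}$, and is orthogonal to $\NN$ at all times. Theorem~\ref{liouville} gives $g=0$. But the local uniform convergence and the tail bound \eqref{eq:gj} imply $\|g_j(0)-g(0)\|_*\to0$. This contradicts $\|g_j(0)\|_*\ge1/2$.
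\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
\emph{Proof of (i).} Let $F$ be a solution on $[0,T]$. Set $K:=1+\sup_{t\le T}\|f(t)\|_*$ and $\tau:=\min(1,c_p/K)$, with $c_p$ as in Lemma~\ref{lem:short}.

Assume that $|f|\le C_2\eps w$ on $[0,t_0]$, which is true for $t_0=0$. By \eqref{eq:w},
$$
|f(t)|\le C_2\eps(1+t)^{-N}e^{-pH}\qquad\text{for }t\le t_0 .
$$
Let $t_1:=\min(t_0+\tau,T)$. Lemma~\ref{lem:short}, started at time $t_0$, gives $Y(t_1)\le C_3\eps$. The constant $C_3$ does not depend on $t_0$, $T$ or $K$. If $\eps_0:=\delta_1/C_3$, Proposition~\ref{prop:apriori} applies on $[0,t_1]$ and gives $|f|\le C_2\eps w$ there. After finitely many steps we reach $T$.

\smallskip
\noindent\emph{Proof of (ii).} The datum satisfies $F_0\le(\rho+C_2\eps_0)e^{-pH}$. By (i), every solution issued from it satisfies the same bound at all times. Proposition~\ref{prop:local} below can therefore be applied repeatedly, with a fixed time step. \qed

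\subsection{Proof of Theorem~\ref{sharp}}
We show that the part of the perturbation carried by nearly circular orbits survives for a long time.

\smallskip
\noindent\emph{Step 1: parameters and data.}
Fix $\alpha>\alpha_k$ and $N>1$ with $N\alpha<\theta_0$. Take $\eta\in(0,\alpha_k/3)$ so small that, with $\theta:=\theta_0-\eta$,
\begin{equation}\label{eq:eta}
\theta>N\alpha,\qquad \eta<(\theta-\alpha)(\alpha_k-\eta),\qquad \frac{\theta_0}{\alpha_k-3\eta}<N' .
\end{equation}
Since $\NN$ is finite-dimensional, its elements are determined by their restrictions to some ball of $\R^6$. Hence there is a bounded, compactly supported $\psi$ such that $e^{-\theta_0H}-\psi$ is orthogonal to $\NN$. For small $\eps'>0$, the datum
$$
F_0:=M+\eps'(e^{-\theta_0H}-\psi)
$$
satisfies all the assumptions of Theorem~\ref{main}. Let $F=M+f$ be any global solution with this datum. From now on, constants may depend on $\eps'$. Since $\theta>N\alpha$, the estimate \eqref{eq:main} gives
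\begin{equation}\label{eq:fstar}
|f|\lesssim e^{-\theta H},\qquad |f(t)|_*(x)\lesssim w(t,\Phi(x)).
\end{equation}
The function $w(t,\cdot)$ is decreasing, and $\int_0^\infty w(t,y)\dd t\lesssim e^{-(\theta-\alpha)y}$.

\smallskip
\noindent\emph{Step 2: test functions.}
Let $\kappa:=|x\wedge v|^2/H^{1+2/k}$. For $|x|\ge1$ we have
$$
\kappa\le\sigma(\Phi/H),\qquad \sigma(y):=2y^{2/k}(1-y),
$$
with equality when $x\cdot v=0$. For $|x|\le1$ we have $\kappa\le2H^{-2/k}$. The function $\sigma$ has a unique maximum on $[0,1]$, at $y=\alpha_k$.

Let $\zeta_1\in C_c^\infty((0,1))$ be nonzero, with $0\le\zeta_1\le1$. Let $\zeta_2$ be smooth, with values in $[0,1]$, equal to $1$ near $\sigma(\alpha_k)$ and supported sufficiently close to this point. Set
$$
\varphi_E:=\zeta_1(H-E)\,\zeta_2(\kappa).
$$
For large $E$, on the support of $\varphi_E$ we have $|x|>1$ and $\Phi\ge(\alpha_k-\eta)E$. The angular momentum is conserved there, so $\TT\varphi_E=0$. The volume of the support and the $v$-derivatives of $\varphi_E$ of order at most $2$ are bounded by a power of $E$. Finally $\kappa$ is invariant under the scaling $(x,v)\mapsto(r^{1/k}x,r^{1/2}v)$ in the region $|x|>1$, which gives $\int\varphi_E\gtrsim E^{3/k+1/2}\gtrsim1$.

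\smallskip
\noindent\emph{Step 3: conclusion.}
Test \eqref{eq:f} against $\varphi_E$. By \eqref{eq:weak}, \eqref{eq:coef} and \eqref{eq:fstar}, for some fixed $q$,
$$
\Big|\frac{\mathrm d}{\mathrm dt}\int f\varphi_E\Big|\lesssim E^qe^{-\theta E}\Big(e^{-(\alpha_k-\eta)E}+w\big(t,(\alpha_k-\eta)E\big)\Big).
$$
For large $E$ we have $\int f(0)\varphi_E\ge c\,e^{-\theta_0E}$ with $c>0$. Therefore
$$
\int f(t)\varphi_E\ge e^{-\theta_0E}\Big(c-CE^qe^{\eta E}\big(te^{-(\alpha_k-\eta)E}+e^{-(\theta-\alpha)(\alpha_k-\eta)E}\big)\Big).
$$
Given a large $t$, define $E$ by $t=e^{(\alpha_k-3\eta)E}$. By \eqref{eq:eta}, the error term tends to $0$ as $t\to\infty$. Hence, for large $t$,
$$
\|f(t)\|_{L^1}\ge\frac c2\,t^{-\theta_0/(\alpha_k-3\eta)}\ge t^{-N'} .
$$
This proves the theorem. \qed

\appendix
\section{Construction of local solutions}\label{app}

\begin{prop}\label{prop:local}
Let $p\in(0,1)$ and $K>0$. There exists $\tau>0$ with the following property. If $F_0\le Ke^{-pH}$ is bounded from below by a positive constant on each compact set, then \eqref{eq:Landau} has a solution on $[0,\tau]$ with datum $F_0$. This solution is continuous and positive on $(0,\tau]\times\R^6$.
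\end{prop}

\begin{proof}
\emph{Step 1: approximation.}
By truncation and mollification, we find $F_0^j\in C_c^\infty(\R^6)$ with $0\le F_0^j\le2Ke^{-pH}$ and $F_0^j\to F_0$ in $L^2_\loc$. We can arrange that, on each compact set, $F_0^j$ has a positive lower bound which is uniform for large $j$. With $\chi_j:=\chi(H/j)$, consider the delayed equation
\begin{equation}\label{eq:approx}
(\partial_t+\TT)F^j=\chi_j^2\Big(Q(G^j,F^j)+\frac1j\Delta_vF^j\Big),\qquad G^j(t):=F^j\big((t-1/j)_+\big),
\end{equation}
with $F^j(0)=F^j_0$.

On each successive interval of length $1/j$, this is a linear equation. Its coefficients are continuous in $t$ and smooth in $(x,v)$, and its diffusion matrix has the smooth square root $\chi_j(A[G^j]+\Id/j)^{1/2}$. A set $\{H\le R_j\}$ containing the supports of $\chi_j$ and $F_0^j$ in its interior is invariant under the associated diffusion, so the drift may be cut off outside it. The Feynman--Kac formula (see \cite{Fr}) then gives a nonnegative solution which is $C^1$ in $t$, smooth in $(x,v)$, and supported in $\{H\le R_j\}$. The classical maximum principle applies to it.

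\smallskip
\noindent\emph{Step 2: barriers.}
Suppose that $G^j\le4Ke^{-pH/2}$ up to the current time step. By Lemma~\ref{lem:coef}, there is $C_1=C_1(K,p)$ such that, for $\psi=e^{-\ell H}$ with $0\le\ell\le1$,
$$
|Q(G^j,\psi)|+|\Delta_v\psi|\le C_1(1+H)\psi,\qquad \tr(A[G^j]+\Id)\le C_1(1+H).
$$
Let $\tau:=p/(2C_1)$. The function $2Ke^{-pH+C_1t(1+H)}$ is a supersolution of \eqref{eq:approx} for $t\le\tau$, and it is at most $4Ke^{-pH/2}$. By induction on the time steps, $F^j\le4Ke^{-pH/2}$ on $[0,\tau]$.

For the lower bound, let $R>1$ and $\omega:=\big(R-(1+H)e^{C_1t}\big)_+^3$. This function is convex and nonincreasing in $H$, and $\partial_t\omega=C_1(1+H)\partial_H\omega$. Since $c[G^j]\ge0$, it is a subsolution of \eqref{eq:approx}. Hence $F^j\ge c_R\,\omega$ for large $j$, with $c_R>0$ independent of $j$. On each compact subset of $[0,\tau]\times\R^6$, the functions $F^j$ and $G^j$ therefore have a uniform positive lower bound for large $j$. Consequently $A[G^j]$ is locally uniformly elliptic.

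\smallskip
\noindent\emph{Step 3: passage to the limit.}
On each compact set, $\chi_j=1$ for large $j$. By Lemma~\ref{lem:holder}, along a subsequence, $F^j$ and $G^j$ converge locally uniformly on $(0,\tau]\times\R^6$ to the same positive function $F\le4Ke^{-pH/2}$. By the uniform bound on the tails, $A[G^j]\to A[F]$ and $b[G^j]\to b[F]$ locally uniformly for $t>0$.

For $\zeta\in C_c^\infty(\R^6)$ and large $j$, the identity \eqref{eq:chain} gives
$$
\int\zeta^2F^j(t)^2+c_\zeta\int_0^t\!\!\int\zeta^2|\nabla_vF^j|^2\le\int\zeta^2(F_0^j)^2+C_\zeta\,t,
$$
with $c_\zeta>0$. Thus $\nabla_vF^j\to\nabla_vF$ weakly in $L^2_\loc([0,\tau]\times\R^6)$, and $F$ solves \eqref{eq:Landau}. The equation shows that $F(t)\to F_0$ weakly in $L^2_\loc$ as $t\to0$. The last inequality gives $\limsup_{t\to0}\|\zeta F(t)\|_{L^2}\le\|\zeta F_0\|_{L^2}$, so the convergence is strong. Hence $F\in\XX([0,\tau])$.
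\end{proof}

\end{document}
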